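\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Deformations along supersingular strata and Oort's conjecture}
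\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karemaker and Yu proved that, for even $g$ and $p\ge 5$, the principally polarised abelian varieties of dimension $g$ which are generic in the maximal supersingular Ekedahl-Oort stratum have no automorphisms besides $\pm1$. We give a short proof, which uses one-parameter deformations and linear algebra modulo $p$, and needs no description of the components of the stratum. The same method proves Oort's conjecture in all the cases where it is true, except $(g,p)=(2,3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k=\Fpbar$, and $g\ge 2$ an integer. Write $\calA_g$ for the moduli space of principally polarised abelian varieties of dimension $g$ over $k$, and $\calS_g\subseteq\calA_g$ for the supersingular locus. The automorphism group $\Aut(X,\lambda)$ of a member of $\calA_g$ is finite and contains $\{\pm1\}$. For a locally closed subset $Z\subseteq \calA_g$, one would like to know whether equality holds for the \emph{geometric generic members} of $Z$, that is, at geometric points over the generic points of its irreducible components. Oort's conjecture \cite[Problem 4]{EMO} predicts this for $Z=\calS_g$.

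For odd $p$, the conjecture was established for $g=2$ by Ibukiyama~\cite{Ibu} and by Karemaker and Pries~\cite{KP}, for $g=3$ by Karemaker, Yobuko and Yu~\cite{KYY}, and for $g=4$ by Dragutinovi\'c~\cite{Dra} and by Karemaker and Yu~\cite{KY}. It is false for $p=2$ and $g=2,3,4$; see \cite{Ibu,KYY,KY}. The first result for unbounded $g$ came from the study of the Ekedahl-Oort (EO) strata contained in $\calS_g$. It is the main theorem of \cite{KY}, and our purpose is to give a simpler proof of it.

\begin{introtheorem}[Karemaker--Yu]\label{thm:A}
Let $g$ be even and $p\ge5$. Then $\Aut(X,\lambda)=\{\pm1\}$ for each geometric generic member $(X,\lambda)$ of the maximal supersingular EO stratum.
\end{introtheorem}

Karemaker and Yu deduced Oort's conjecture for even $g$ and $p\ge 5$, and Viehmann~\cite{Vie} then proved it outside the three exceptions above. Our method gives the following directly.

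\begin{introtheorem}[Karemaker--Yu, Viehmann]\label{thm:B}
Suppose that $p\ge5$ and $g\ge2$, or $p=3$ and $g\ge3$, or $p=2$ and $g\ge5$. Then $\Aut(X,\lambda)=\{\pm1\}$ for each geometric generic member $(X,\lambda)$ of $\calS_g$.
\end{introtheorem}

This includes every case of the conjecture proved in \cite{KY}. The only true case that we do not reprove is $(g,p)=(2,3)$.

We start from the classical principle that an automorphism of a general member of $Z$ fixes the tangent vectors to $Z$. These are symmetric tensors in $L\otimes L$, where $L=\Lie X$. For even $g$, the stratum in Theorem~\ref{thm:A} is the locus where the Frobenius operator $\sfF$ on $L$ has kernel equal to its image. For each $\bar e\in\sfF L$, a symplectic transvection gives a deformation with tangent vector $\bar e\otimes\bar e$ along which $(L,\sfF)$ does not change. So, up to sign, a generic automorphism $u$ is the identity on $\sfF L$. Duality then gives $(u-1)^3\equiv0 \bmod p$, and this forces $u=1$ when $p\ge5$. For Theorem~\ref{thm:B} we check that enough deformations of the same kind remain supersingular.

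Let us compare this with the earlier proofs. In \cite{KY}, the stratum is covered by Lagrangian varieties, following Harashita~\cite{Har}, and these are stratified by relative endomorphism algebras. The passage to $\calS_g$ uses Hecke correspondences and strong approximation, as does the later proof for odd $p$ in \cite{KY2}. Viehmann works with explicit equations on a Rapoport-Zink space. Shimada and Takamatsu~\cite{ST1} generalise both theorems for $p\ge5$, using Rapoport-Zink uniformisation, the structure of affine Deligne-Lusztig varieties, and finite groups of Lie type. Closest to our point of view is their paper \cite{ST2}, which finds the dimension of the locus with extra automorphisms in $\calA_g$ and in $\calS_g$. First-order deformations and the action on $\Lie X$ are used there for upper bounds, alongside gluing arguments and dimension formulae for Shimura varieties and affine Deligne-Lusztig varieties.

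The proofs below need no parametrisation, uniformisation or dimension formula for either locus, and no Hecke correspondences. Theorem~\ref{thm:A} uses only the definition of the stratum and standard deformation theory, in the explicit form due to Norman~\cite{Nor} and Zink~\cite{Zink}. Theorem~\ref{thm:B} uses one more fact, which is also an input in \cite{KY}: the locus with $a$-number one is open and dense in $\calS_g$ \cite[Theorem 4.9]{LO}. We share with \cite{KYY,KY,Vie,ST1} the final appeal to a lemma of Minkowski-Serre type.

Section~\ref{sec:def} recalls the deformation theory. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}; these two sections are independent of each other.

\section{Deformations and automorphism groups}\label{sec:def}

This section collects standard facts in the form in which we use them.

\subsection{Dieudonn\'e modules}\

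Let $W=W(k)$, with Frobenius $\sigma$. Let $(X,\lambda)\in\calA_g(k)$ have $p$-rank zero, and let $M$ be its \emph{covariant} Dieudonn\'e module. It is free of rank $2g$ over $W$, and $\lambda$ induces a perfect alternating pairing on it with $\la \sfF x,y\ra=\la x,\sfV y\ra^\sigma$. The finite group $\Aut(X,\lambda)$ acts faithfully on $M$ by isometries commuting with $\sfF$ and $\sfV$. Put
\[ H:=M/pM,\qquad L:=M/\sfV M=\Lie X, \]
and write $\bar x\in L$ for the image of $x\in M$. Both $\sfF$ and $\sfV$ are nilpotent on $H$, and $\sfF H$ and $\sfV H$ are Lagrangian subspaces. In particular $\sfV H$ is dual to $L$, so that $\Hom_k(\sfV H,L)=L\otimes L$, compatibly with the action of $\Aut(X,\lambda)$.

\begin{definition}
We call $N\in\End_W(M)$ \emph{admissible} if
\[ N^2=0,\qquad \la Nx,y\ra=-\la x,Ny\ra\ \text{ for all } x,y\in M,\qquad N(\sfF M)\subseteq pM. \]
We denote by $\overline N\in L\otimes L$ the map $\sfV H\to L$ induced by $N$.
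\end{definition}

Since $\la \sfF M,\sfF M\ra\subseteq pW$, every $e\in\sfF M$ gives an admissible endomorphism
\begin{equation}\label{eq:Ne}
N_e(x):=\la e,x\ra e,\qquad\text{with}\quad \overline{N}_e=\bar e\otimes\bar e.
\end{equation}

\subsection{One-parameter deformations}\

Let $\Omega$ be an algebraic closure of $k((t))$, and let $[t]$ be the Teichm\"uller lift of $t$. The following construction goes back to Norman~\cite{Nor}; see also \cite[(1.12)--(1.15)]{OortNP}, \cite[Section 3]{Wed} and \cite[Section 2.2]{Zink}.

\begin{proposition}\label{prop:def}
For each admissible $N$ there is a principally polarised deformation $\calX_N$ of $(X,\lambda)$ over $k[[t]]$ with the following properties.
\begin{enumerate}
\item The fibre over $\Omega$ has Dieudonn\'e module $M\otimes_W W(\Omega)$, with operators
\[ \sfF_N=(1+[t]N)\sfF,\qquad \sfV_N=\sfV(1-[t]N). \]
Its Lie algebra, with the operator induced by $\sfF_N$, is the base change of $(L,\sfF)$ to $\Omega$.
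\item Any $u\in\Aut(X,\lambda)$ that lifts to $\calX_N$ fixes $\overline N\in L\otimes L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(P,Q,\sfF,\sfV^{-1})$ be the base change to $k[[t]]$ of the display of $X$. The map $h:=1+[t]N$ is an isometry of $P$ which reduces to the identity at $t=0$. Hence $(P,Q,h\sfF,h\sfV^{-1})$ is a principally quasi-polarised display deforming that of $X$. It is nilpotent, because it is self-dual and $h\sfF\equiv\sfF \bmod p$. By \cite{Zink} and the theorems of Serre-Tate and Grothendieck, it defines a principally polarised abelian scheme $\calX_N$.

Base change to $\Omega$ gives the formulae in (1). The last assertion of (1) holds because $\sfV_N$ and $\sfV$ have the same image and $\sfF_N\equiv\sfF\bmod p$.

Modulo $t^2$, the map $h$ is the crystalline identification of the constant deformation with $\calX_N$; see \cite[Section 2.2]{Zink}. So the Hodge filtration of $\calX_N$ in $H\otimes k[t]/(t^2)$ is spanned by $(1-tN)\sfV H$. If $u$ lifts, then it preserves this submodule, which says that $u\overline N=\overline Nu$ as maps $\sfV H\to L$. This is (2).
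\end{proof}

\begin{lemma}\label{lm:generic}
Let $Z\subseteq\calA_g$ be a locally closed subset whose members have $p$-rank zero, and let $\Gamma$ be the automorphism group of a geometric generic member of $Z$. Then there is $(X,\lambda)\in Z(k)$ such that $\Aut(X,\lambda)\simeq\Gamma$, and such that $\Aut(X,\lambda)$ fixes $\overline N$ whenever $N$ is admissible and the generic fibre of $\calX_N$ lies in $Z$.
\end{lemma}

\begin{proof}
Let $Z'$ be the reduced preimage of $Z$ in a fine moduli scheme with prime-to-$p$ level structure. The automorphism scheme of the universal polarised abelian scheme over $Z'$, with the level structure ignored, is finite and unramified. By generic flatness, it is finite \'etale over a dense open subset $U\subseteq Z'$. Choose a $k$-point of $U$ on a component dominating the given component of $Z$. The corresponding $(X,\lambda)$ has automorphism group $\Gamma$.

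If the generic fibre of $\calX_N$ lies in $Z$, then $\calX_N$ is induced by a morphism $\Spec k[[t]]\to U$. Its automorphism scheme is therefore finite \'etale over $k[[t]]$, hence constant. So every automorphism of $(X,\lambda)$ lifts, and Proposition~\ref{prop:def}.(2) applies.
\end{proof}

\subsection{Automorphisms of finite order}\

\begin{lemma}[Minkowski, Serre]\label{lm:tors}
Let $u$ be an automorphism of finite order of a finite free $W$-module $\Lambda$, with $(u-1)^m\Lambda\subseteq p\Lambda$ for some $m\ge 1$. If $m<p-1$, then $u=1$. If $m=1$ and $p=2$, then $u^2=1$.
\end{lemma}

\begin{proof}
The map $u$ is semisimple, and each eigenvalue $\zeta$ is a root of unity with $\ord_p(\zeta-1)\ge1/m$. For $\zeta\ne1$, this valuation is $1/(p^{a-1}(p-1))$ if $\zeta$ has order $p^a$, and is zero if the order is not a power of $p$. So $\zeta=1$ in the first case and $\zeta=\pm1$ in the second.
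\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{The maximal supersingular EO stratum}\

The EO strata $S_\varphi\subseteq\calA_g$ are indexed by elementary sequences, that is, by functions $\varphi\colon\{0,\dots,g\}\to\Z$ with $\varphi(0)=0$ and $\varphi(i+1)-\varphi(i)\in\{0,1\}$. By their definition in \cite{OortEO}, if a geometric point $(X,\lambda)$ lies in $S_\varphi$, then the lower half of a final filtration of $X[p]$ gives a complete flag
\[ 0=L_0\subset L_1\subset\dots\subset L_g=L\qquad\text{with}\quad \sfF L_i=L_{\varphi(i)}. \]
Let $g=2r$. The strata contained in $\calS_g$ are those with $\varphi(r)=0$ (see \cite{CO,Har}), so the stratum in Theorem~\ref{thm:A} is $S_{\varphi_{\max}}$, where $\varphi_{\max}(i)=\max(0,i-r)$.

\begin{lemma}\label{lm:EO}
A geometric point $(X,\lambda)$ of $\calA_g$ lies in $S_{\varphi_{\max}}$ if and only if $\ker(\sfF|_L)=\sfF L$.
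\end{lemma}

\begin{proof}
The condition says that $\dim\sfF L=r$ and $\sfF^2L=0$, or equivalently that $\varphi(2r)=r$ and $\varphi(r)=0$. The only elementary sequence with these two values is $\varphi_{\max}$.
\end{proof}

\subsection{Generic automorphisms}\

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $(X,\lambda)$ as in Lemma~\ref{lm:generic} for $Z=S_{\varphi_{\max}}$, and let $u\in\Aut(X,\lambda)$. We must show that $u=\pm1$.

Let $e\in\sfF M$. By Proposition~\ref{prop:def}.(1) and Lemma~\ref{lm:EO}, the generic fibre of $\calX_{N_e}$ lies in $Z$. Hence $u$ fixes $\bar e\otimes\bar e$, that is, $u\bar e=\pm\bar e$. A vector space is not the union of two proper subspaces, so after replacing $u$ by $-u$ if necessary, $u$ is the identity on $\sfF L$. As $\sfF$ induces a $u$-equivariant bijection $L/\sfF L\to\sfF L$, the map $u$ is also the identity on $L/\sfF L$.

Put $K:=\sfF H\cap\sfV H$ and consider the $u$-stable filtration
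\[ 0\ \subseteq\ K\ \subseteq\ K^\perp=\sfF H+\sfV H\ \subseteq\ H. \]
The top quotient is $L/\sfF L$, and $K$ is its dual. The middle quotient is $\sfF H/K\oplus\sfV H/K$. Its first summand maps isomorphically onto $\sfF L$, and its second summand is dual to the first. Thus $u$ acts trivially on all three quotients, and $(u-1)^3M\subseteq pM$. Since $3<p-1$, Lemma~\ref{lm:tors} gives $u=1$.
\end{proof}

\begin{remark}
For odd $g$, the operator $\sfF|_L$ has rank $(g-1)/2$ on the maximal supersingular EO stratum, so it no longer embeds $L/\sfF L$ in $\sfF L$. This is where the argument uses the parity of $g$. The statement itself is false for odd $g\geq 3$; see \cite[Section 6]{KY}.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{Supersingular deformations}\

Let $(X,\lambda)\in\calS_g(k)$ have $a$-number one, so that $M=Wv+\sfF M+\sfV M$ for some $v\in M$. The operator $\sfF$ is nilpotent on $L$ with one-dimensional cokernel, so $\bar v,\sfF\bar v,\dots,\sfF^{g-1}\bar v$ is a basis of $L$ and $\sfF^gL=0$. The same holds for $\sfV$ on $M/\sfF M$. Therefore, for $x\in M$ and $0\le s\le g$,
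\begin{equation}\label{eq:kernels}
\begin{aligned}
\sfF^sx\in\sfV M&\iff x\in\sfF^{g-s}M+\sfV M,\\
\sfV^sx\in\sfF M&\iff x\in\sfV^{g-s}M+\sfF M.
\end{aligned}
\end{equation}

Put $\tau:=\sfV^{-1}\sfF=p^{-1}\sfF^2$ and $\Lambda:=\sum_{j\ge0}\tau^jM$. As $X$ is supersingular, $M$ lies in a lattice that $\tau$ maps onto itself. So $\Lambda$ is a lattice, and comparing indices shows that $\tau\Lambda=\Lambda$. We obtain a decreasing chain of lattices
\[ \Lambda_i:=\sfF^i\Lambda=\sfV^i\Lambda\quad(i\in\Z),\qquad \tau\Lambda_i=\Lambda_i,\qquad \Lambda_{i+2}=p\Lambda_i. \]
The next lemma is well known (cf.~\cite{OO,LO}); we include a proof.

\begin{lemma}\label{lm:Lambda}\
\begin{enumerate}
\item The vectors $v,\tau v,\dots,\tau^{g-1}v$ give a basis of $\Lambda/\Lambda_1$.
\item We have $\la\Lambda_i,\Lambda_j\ra\,\Lambda_l\subseteq\Lambda_{i+j+l-g}$ for all $i,j,l\in\Z$.
\end{enumerate}
\end{lemma}

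\begin{proof}
(1) Since $M\subseteq Wv+\Lambda_1$, the vectors $\tau^jv$ with $j\ge0$ span the $g$-dimensional space $\Lambda/\Lambda_1$. If one of them lies in the span of its predecessors, then this span is $\tau$-stable and hence is the whole space. So the first $g$ of them form a basis.

(2) By (1), the vectors $\sfV^{g-1}\tau^jv=\sfV^{g-1-j}\sfF^jv$ for $0\le j<g$, together with their images under $\sfF$, span $\Lambda_{g-1}/p\Lambda_{g-1}$. They all lie in $M$, so $\Lambda_{g-1}\subseteq M$ and $\la\Lambda_{g-1},M\ra\subseteq W$. As $\la\tau x,\tau y\ra=\la x,y\ra^{\sigma^2}$, it follows that $\la\Lambda_{g-1},\Lambda\ra\subseteq W$. By the adjunction between $\sfF$ and $\sfV$, the fractional ideal $\la\Lambda_i,\Lambda_j\ra$ depends only on $i+j$. Hence it lies in $p^nW$ for $n=\lfloor(i+j-g+1)/2\rfloor$. Finally, $p^n\Lambda_l=\Lambda_{l+2n}$ and $2n\ge i+j-g$.
\end{proof}

Set $e:=\sfF^{g-1}v$, so that $\bar e\ne0$ and $\sfF\bar e=0$.

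\begin{lemma}\label{lm:ss}
Each of the tensors $\bar e\otimes\bar e$ and $\bar e\otimes\bar y+\bar y\otimes\bar e$, for $\bar y\in\sfF L$, equals $\overline N$ for an admissible $N$ such that the generic fibre of $\calX_N$ is supersingular with $a$-number one.
\end{lemma}

\begin{proof}
For the first tensor take $N=N_e$ as in \eqref{eq:Ne}. For the second, lift $\bar y$ to $y\in\sfF M$. We have $\la e,y\ra\in pW$ and $e\notin pM$, so after changing $y$ by an element of $pM$ we may assume that $\la e,y\ra=0$. Then $N(x):=\la e,x\ra y+\la y,x\ra e$ is admissible and induces the given tensor.

Since $e\in\Lambda_{g-1}$ and $e,y\in\Lambda_1$, Lemma~\ref{lm:Lambda}.(2) shows in both cases that $N\Lambda_j\subseteq\Lambda_j$ for all $j$. So $1+[t]N$ is an automorphism of each $\Lambda_j\otimes W(\Omega)$, and $\sfF_N$ maps $\Lambda_j\otimes W(\Omega)$ onto $\Lambda_{j+1}\otimes W(\Omega)$. Thus $p^{-1}\sfF_N^2$ maps a lattice onto itself, and all slopes of $\sfF_N$ are $1/2$. The $a$-number $\dim L/\sfF L$ is unchanged by Proposition~\ref{prop:def}.(1).
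\end{proof}

\subsection{Generic automorphisms}\

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The locus $Z\subseteq\calS_g$ with $a$-number one is open and dense \cite[Theorem 4.9]{LO}. Take $(X,\lambda)\in Z(k)$ as in Lemma~\ref{lm:generic}, and let $u\in\Aut(X,\lambda)$. Then $u$ fixes the tensors in Lemma~\ref{lm:ss}. Put $s:=1$ if $p$ is odd and $s:=2$ if $p=2$, and let $d:=g-s$. The hypothesis says that $d\ge1$ if $p\ge5$, that $d\ge2$ if $p=3$, and that $d\ge3$ if $p=2$.

As $u$ fixes $\bar e\otimes\bar e$, we may change its sign so that $u\bar e=\bar e$. For $\bar y\in\sfF L$, the vector $z=(u-1)\bar y$ then satisfies $\bar e\otimes z+z\otimes\bar e=0$. This gives $z\in k\bar e$, hence $\sfF z=0$, and it gives $z=0$ if $p$ is odd. So $u$ is the identity on $\sfF^sL$, that is, $(u^{\pm1}-1)\sfF^sM\subseteq\sfV M$. By adjunction,
\[ \la(u-1)\sfV^sM,\ \sfF M\ra=\la\sfV M,\ (u^{-1}-1)\sfF^sM\ra\subseteq pW, \]
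and since $\sfF H$ is Lagrangian, we also have $(u-1)\sfV^sM\subseteq\sfF M$.

Let $w:=(u-1)v$. By \eqref{eq:kernels}, there are $a,b\in M$ with $w-\sfF^da\in\sfV M$ and $w-\sfV^db\in\sfF M$. Then $w-\sfF^da-\sfV^db$ lies in $\sfF M\cap\sfV M$, which equals $\sfF^gM+pM$, again by \eqref{eq:kernels}. Therefore
\begin{equation}\label{eq:w}
(u-1)v\in\Lambda_d+pM.
\end{equation}
By Lemma~\ref{lm:Lambda}.(1), the vectors $\tau^jv$ and $\sfF\tau^jv$ generate $\Lambda$ over $W$. So every $W$-linear endomorphism $f$ of $M[1/p]$ commuting with $\sfF$ satisfies
\begin{equation}\label{eq:f}
fv\in\Lambda_i\ \Longrightarrow\ f\Lambda_j\subseteq\Lambda_{i+j}\ \text{ for all } j.
\end{equation}

If $p\ge5$, then $(u-1)v\in\Lambda_1$ by \eqref{eq:w}, so $(u-1)^2\Lambda\subseteq p\Lambda$. If $p=3$, then $(u-1)v\in\Lambda_2$, so $(u-1)\Lambda\subseteq p\Lambda$. In both cases $u=1$ by Lemma~\ref{lm:tors}.

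If $p=2$, then $(u-1)v\in 2Wv+\Lambda_3\subseteq\Lambda_2$. So $(u-1)\Lambda\subseteq2\Lambda$, and $u^2=1$ by Lemma~\ref{lm:tors}. The idempotent $\varepsilon:=(1-u)/2$ acts on $\Lambda/\Lambda_1$ with the class of $v$ as an eigenvector, and the eigenvalue is $0$ or $1$. Hence one of the idempotents $f\in\{\varepsilon,1-\varepsilon\}$ satisfies $fv\in\Lambda_1$. By \eqref{eq:f}, we get $f\Lambda=f^{2n}\Lambda\subseteq 2^n\Lambda$ for all $n\ge1$. Thus $f=0$, and $u=\pm1$.
\end{proof}

\end{document}
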